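\documentclass[11pt]{article}
\usepackage{times,enumerate,amsmath,amssymb,amsthm}

\newcommand{\rth}{\mathbb{R}^3}
\newcommand{\B}{\mathbb{B}}
\newcommand{\oB}{\overline{\mathbb{B}}}
\newcommand{\Si}{\Sigma}
\newcommand{\iB}{\overline{B}_{\Sigma}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of the weak chord arc property\\ for constant mean curvature disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the weak chord arc property of Meeks and Tinaglia for embedded disks of constant mean curvature in $\rth$, with a constant independent of the mean curvature. By enclosing many sheets of the surface in a single subdisk, we reduce the main step to a counting argument. Of the structure theory used in the original proof, only the large curvature case of the extrinsic limit lamination theorem is retained.
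\end{abstract}

\section{Introduction.}

In this paper we simplify the proof of the main theorem of Meeks and Tinaglia in~\cite{mt8}. We follow their terminology. An {\em $H$-surface} is a connected, oriented surface embedded in $\rth$ whose mean curvature is a constant $H\geq 0$. It is an {\em $H$-disk} when it is homeomorphic to a closed disk; no smoothness is required at the boundary.

For such a surface $\Si$, we write $d_\Si$ for the intrinsic distance, $N$ for the unit normal and $|A_\Si|$ for the norm of the second fundamental form. Open intrinsic balls are written $B_\Si(p,R)$ and open Euclidean balls $\B(p,R)$. A bar indicates the closed ball.

\begin{definition}
For $p\in\Si$ and $R>0$, take the component of $\Si\cap\B(p,R)$ that contains $p$, and let $\Si(p,R)$ be its closure.
\end{definition}

\begin{theorem}[Weak chord arc property, Theorem~1.2 in~\cite{mt8}]\label{main}
There is a universal constant $\delta_1\in(0,\frac12)$ such that, whenever $\Si$ is an $H$-disk and $\iB(x,R)\subset\Si-\partial\Si$:
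\begin{enumerate}[1.]
\item $\Si(x,\delta_1R)$ is a disk whose boundary is piecewise smooth and lies in $\partial\B(x,\delta_1R)$.
\item $\Si(x,\delta_1R)\subset B_\Si(x,\frac R2)$.
\end{enumerate}
\end{theorem}

The minimal case is due to Colding and Minicozzi, Proposition~1.1 in~\cite{cm35}; see also Meeks and Rosenberg~\cite{mr13}. The proof in~\cite{mt8} follows their plan. It first treats disks with boundary in a sphere, using both alternatives of the limit lamination theorem in~\cite{mt13}. It then studies three sheets that accumulate at a point. A curvature estimate for three disjoint disks, Corollary~4.6 in~\cite{mt13}, is applied repeatedly to prolong these sheets to a complete surface, which is shown to be proper and stable.

We instead place all the relevant sheets in {\em one} subdisk whose boundary avoids a given ball (Lemma~\ref{enclose}). It follows that the points of large curvature in a bounded region are covered by a bounded number of sets of bounded intrinsic diameter. A path that travels far intrinsically must then pass through many large intrinsic balls of bounded curvature, and two of these can be compared directly. So we need neither the three-disk estimate nor the prolongation. We also dispense with the preliminary chord arc bound for disks with boundary in a sphere, the helicoid alternative, the properness theorem for almost-embedded surfaces, and the triangulation of semi-analytic sets.

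One deep result is shared with~\cite{mt8}, namely Theorem~\ref{lam} below. It assumes that the boundary is far away in $\rth$, and it says nothing where the curvature is bounded. The passage from that extrinsic hypothesis to an intrinsic one is proved here in full. The ideas of doubling the scale and of flattening nearby sheets by stability come from~\cite{cm35}. The idea of proving item~1 by the maximum principle inside a larger subdisk comes from~\cite{mt8,mt13}.

\section{Proof of Theorem~\ref{main}.}

We begin by stating the two results that we quote. Call a compact subdisk $D$ of an $H$-surface a {\em small disk at $p$} if
\[
D\subset\B(p,2),\qquad \partial D\cap\oB(p,1)=\emptyset,
\]
and the intrinsic diameter of $D$ is less than $3$.

\begin{theorem}[Large curvature case of Theorem~1.1 in~\cite{mt13}]\label{lam}
Let $M_n$ be $H_n$-disks through the origin with $\partial M_n\cap\B(\vec0,n)=\emptyset$ and $|A_{M_n}|(\vec0)\to\infty$. Then $H_n\to0$ and, along a subsequence, $M_n\cap\oB(\vec0,1)$ is covered by at most two small disks at $\vec0$ contained in $M_n$.
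\end{theorem}

The covering is item~B(b) of the cited theorem. Its alternative~A, smooth convergence to a helicoid, is excluded because the curvature at the origin diverges. That $H_n\to0$ is the first step of its proof, and follows from the extrinsic radius estimate in~\cite{mt7}. The theorem extends work of Colding and Minicozzi~\cite{cm23}. It is proved in Section~3 of~\cite{mt13} from the extrinsic estimates in~\cite{mt7,mt9}; that paper calls on Theorem~\ref{main} afterwards, for the applications in its Section~4.

By contradiction, Theorem~\ref{lam} gives a constant $K\geq2$, fixed from now on, with the following property.
\begin{enumerate}
\item[$(*)$] If $M$ is an $H$-disk, $p\in M$, $\partial M\cap\B(p,K)=\emptyset$ and $|A_M|(p)\geq K$, then $H<\frac13$ and $M\cap\oB(p,1)$ is covered by at most two small disks at $p$ contained in $M$.
\end{enumerate}

The second result is the classical description of complete stable surfaces.

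\begin{theorem}[\cite{cp,fs} for $H=0$, \cite{lr} in general]\label{stable}
A complete, connected, oriented surface immersed in $\rth$ with constant mean curvature that carries a positive solution of $\Delta v+|A|^2v=0$ is a plane.
\end{theorem}

For the rest of this section $\Si$ is an $H$-disk, and all constants are independent of $\Si$ and $H$. Closed intrinsic balls of $\Si$ are compact subsets of $\rth$, by the Arzel\`a--Ascoli theorem.

\subsection{Enclosing many sheets in one disk.}

\begin{definition}
For $z\in\Si-\partial\Si$, let
\[
\rho(z)=\sup\{r>0\mid \Si(z,r)\cap\partial\Si=\emptyset\},
\]
and let $\rho=0$ on $\partial\Si$.
\end{definition}

Since $\rho(z)$ is at least the Euclidean distance from $z$ to $\partial\Si$, the function $\rho$ has a positive lower bound on each compact subset of $\Si-\partial\Si$.

\begin{lemma}\label{enclose}
Let $X\subset\Si$ be compact and connected, with $\rho\geq3K$ on $X$. If $p\in X$ and $|A_\Si|(p)\geq K$, then $H<\frac13$ and $X\cap\oB(p,1)$ is covered by at most two small disks at $p$ contained in $\Si-\partial\Si$.
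\end{lemma}

\begin{proof}
Choose $t\in(K,\frac32K)$ with $\partial\B(p,t)$ transverse to $\Si-\partial\Si$. Let $E=\Si\cap\oB(p,t)$, and let $E'$ be the union of the components of $E$ that meet $X$. A component through $z\in X$ lies in $\oB(z,2t)$, and $2t<\rho(z)$, so it misses $\partial\Si$. By transversality it is open in $E$. As $X\cap E$ is compact, there are finitely many such components. Hence
\[
X\cup E'\qquad\text{and}\qquad (E-E')\cup\partial\Si
\]
are disjoint compact sets, and the first is connected.

Take a smooth, compact, connected subsurface $W\subset\Si$ that contains the first set in its interior and misses the second. Then $\partial W\cap\oB(p,t)=\emptyset$. Since $W$ lies in the open disk $\Si-\partial\Si$, its outer boundary curve bounds a disk $M\subset\Si-\partial\Si$ containing $W$. Now apply $(*)$ to $M$.
\end{proof}

\subsection{Nearby sheets of bounded curvature.}

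The next lemma is a version of a standard stability argument; compare Lemma~3.6 in~\cite{cm35} and the construction of a Jacobi function in Section~2.2 of~\cite{mt8}.

\begin{lemma}\label{sheets}
There is an integer $T>13K$ with the following property. Suppose that $\iB(z,T)$ and $\iB(z',T)$ are disjoint subsets of $\Si-\partial\Si$ on which $|A_\Si|\leq K$, and that
\[
|z-z'|+|N(z)-N(z')|\leq 1/T.
\]
Then $|w-z|>12K$ for every $w\in\Si$ with $d_\Si(z,w)=13K$.
\end{lemma}

\begin{proof}
Otherwise, for every large $n$ there is a counterexample $\Si_n,z_n,z_n',w_n$ with $T=n$. Translate so that $z_n=\vec0$. By the curvature bound, after passing to a subsequence, the two pointed balls converge smoothly to complete pointed immersed surfaces with the same constant mean curvature. Let $f\colon(F,o)\to\rth$ and $f'\colon(F',o')\to\rth$ be their universal covers.

At the base points, $f$ and $f'$ have the same position and the same normal. Near these points they are limits of disjoint graphs, so one lies on one side of the other, and they agree by the strong maximum principle. Since $F$ and $F'$ are complete, simply connected and real analytic, this local identification extends to an isometry (\cite{kn}, Chapter~VI, Section~6). Under this isometry $f=f'$, by analyticity.

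Let $\Omega\subset F$ be a relatively compact domain containing $o$. For $n$ large there are functions $u_n,u_n'$ on $\Omega$, tending smoothly to zero, such that $f+u_nN$ and $f+u_n'N$ immerse $\Omega$ into the first and the second ball, respectively, preserving orientation. The balls are disjoint, so $v_n=u_n-u_n'$ has no zeros. The two immersions have equal mean curvature, so $v_n$ solves a homogeneous linear elliptic equation whose coefficients converge smoothly to those of $\Delta+|A_F|^2$. By the Harnack inequality and elliptic estimates, a subsequence of $v_n/v_n(o)$ converges to a positive solution of $\Delta v+|A_F|^2v=0$ on $\Omega$. A diagonal argument gives such a solution on $F$, so $F$ is a plane by Theorem~\ref{stable}.

Thus $|A_{\Si_n}|\to0$ uniformly along a minimizing geodesic from $z_n$ to $w_n$. These geodesics have length $13K$ and their curvature in $\rth$ tends to zero. Hence $|w_n-z_n|\to13K$, contradicting $|w_n-z_n|\leq12K$.
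\end{proof}

\subsection{Doubling the scale.}

\begin{proposition}\label{double}
There is a constant $L\geq1$ such that, if $s>0$ and $\rho\geq s$ on $\iB(y,Ls)$, then
\[
\Si(y,2s)\subset\iB(y,Ls).
\]
In particular, $\rho(y)\geq2s$.
\end{proposition}

\begin{proof}
Rescale so that $s=3K$, and take $T$ from Lemma~\ref{sheets}. Let $n_1=2(4T+1)^3$. Choose $n_2$ so that among any $n_2$ elements of $\oB(y,6K)\times\mathbb{S}^2$ there are two, $(z,\nu)$ and $(z',\nu')$, with $|z-z'|+|\nu-\nu'|\leq1/T$. Set
\[
n=n_1+n_2,\qquad L=(3n+1)T,\qquad X=\iB(y,Ls).
\]

We first cover the set of points of large curvature,
\[
Z=\{p\in X\cap\oB(y,2T)\mid |A_\Si|(p)\geq K\}.
\]
A maximal subset of $Z$ with pairwise Euclidean distances at least $1$ has at most $(4T+1)^3$ points, by comparing volumes, and the unit balls about these points cover $Z$. Applying Lemma~\ref{enclose} at each of them, we cover $Z$ by at most $n_1$ disks of intrinsic diameter less than $3$.

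Suppose that $\Si(y,2s)\not\subset X$. Since $X$ is closed, some path $\gamma\subset\Si\cap\B(y,6K)$ starts at $y$ and leaves $X$. As $X$ misses $\partial\Si$, the function $d_\Si(y,\cdot)$ is continuous near $X$, so there are points
\[
z_j\in\gamma\quad\text{with}\quad d_\Si(y,z_j)=3jT,\qquad j=1,\dots,n.
\]
The balls $\iB(z_j,T)$ lie in $X\cap\oB(y,2T)$, and the intrinsic distance between any two of them is at least $T>3$. Each disk of our cover therefore meets at most one of these balls. So at least $n_2$ of the balls miss $Z$, and $|A_\Si|<K$ on them.

By the choice of $n_2$, two of their centers, say $z$ and $z'$, satisfy the hypotheses of Lemma~\ref{sheets}. Following $\gamma$ from $z$ back to $y$, we meet a point $w$ with $d_\Si(z,w)=13K$. The lemma gives $|w-z|>12K$, which is impossible because $\gamma\subset\B(y,6K)$. Hence $\Si(y,2s)\subset X\subset\Si-\partial\Si$, which proves both assertions.
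\end{proof}

\subsection{Small components are disks.}

\begin{lemma}\label{disk}
If $\rho\geq s$ on $\iB(x,s)$ and $0<r<\frac{s}{12K^2}$, then $\Si(x,r)$ is a disk whose boundary is piecewise smooth and lies in $\partial\B(x,r)$.
\end{lemma}

\begin{proof}
Rescale so that $s=3K$, and hence $r<\frac1{4K}$. We claim that $x$ lies in a compact disk $D\subset\Si-\partial\Si$ such that
\begin{equation}\label{D}
\partial D\cap\oB(x,r)=\emptyset\qquad\text{and}\qquad H|z-x|<1\ \text{ for all }z\in D.
\end{equation}
Let $X=\iB(x,\frac1K)$. If $|A_\Si|\leq K$ on $X$, then $H\leq K$, and $N$ turns by an angle of at most $\frac12$ within intrinsic distance $\frac1{2K}$ of $x$. So a neighborhood of $x$ is a graph with gradient at most $1$ over the closed disk of radius $\frac1{4K}$ in $T_x\Si$, and we take this graph as $D$. Otherwise $|A_\Si|(p)>K$ for some $p\in X$. Since $|x-p|\leq\frac12$, Lemma~\ref{enclose} gives $H<\frac13$ and a small disk $D$ at $p$ that contains $x$. In both cases~\eqref{D} holds.

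Let $U$ be the component of $\Si\cap\B(x,r)$ containing $x$, so that $\overline U=\Si(x,r)$ lies in the interior of $D$. The real analytic function $h(z)=|z-x|^2-r^2$ satisfies
\[
\Delta h=4+4H\langle z-x,N\rangle>0\quad\text{on }D.
\]
By the maximum principle,
\begin{equation}\label{jordan}
h<0\ \text{ on the open subdisk of $D$ bounded by any Jordan curve in }\overline U.
\end{equation}
In particular, $U$ is simply connected.

It remains to examine a point $q\in\overline U-U$, where $h(q)=0$. There are analytic coordinates $(u,v)$ centered at $q$ in which
\[
h=u^2-v^k\qquad\text{for some integer }k\geq1.
\]
If $dh(q)\neq0$, this holds with $k=1$. Otherwise the Hessian of $h$ at $q$ has a positive eigenvalue, and the Morse lemma with a parameter gives $h=u^2+g(v)$ with $g$ analytic. Since $g$ takes negative values arbitrarily near $0$, a change of the variable $v$ makes $g=-v^k$.

Near $q$, the set $\{h<0\}$ is therefore one sector if $k$ is odd and two sectors if $k$ is even. Suppose $U$ contained two. Then some Jordan curve in $U\cup\{q\}$ would pass through $q$ along the $v$-axis. Near $q$, one half of the $u$-axis would lie inside this curve, and $h>0$ there, contrary to~\eqref{jordan}. So near $q$ the set $\overline U$ is a single closed sector, bounded, up to the sign of $v$, by the two analytic arcs $\tau\mapsto(\pm\tau^k,\tau^2)$, $\tau\geq0$.

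Thus $\overline U$ is a compact surface with piecewise smooth boundary in $\{h=0\}$. Its interior $U$ is simply connected, so it is a disk.
\end{proof}

\subsection{The proof of Theorem~\ref{main}.}

We first show that
\begin{equation}\label{rho}
\iB(x,R)\subset\Si-\partial\Si\quad\Longrightarrow\quad\rho(x)\geq R/L.
\end{equation}
By Proposition~\ref{double}, a point where $\rho<2s$ is within intrinsic distance $Ls$ of a point where $\rho<s$. If $\rho(x)<R/L$, we thus obtain points $x_0=x,x_1,x_2,\dots$ with
\[
d_\Si(x_{k-1},x_k)\leq2^{-k}R\qquad\text{and}\qquad\rho(x_k)<2^{-k}R/L.
\]
They all lie in the compact set $\iB(x,R)$, on which $\rho$ has a positive lower bound. This contradiction proves~\eqref{rho}.

Now let $\iB(x,R)\subset\Si-\partial\Si$, and put
\[
s=\frac R{3L},\qquad \delta_1=\frac1{40K^2L}.
\]
Applying~\eqref{rho} to balls of radius $\frac R3$ gives $\rho\geq s$ on $\iB(x,\frac R3)=\iB(x,Ls)$. Since $\delta_1R<\frac{s}{12K^2}$, Lemma~\ref{disk} gives item~1. Proposition~\ref{double} gives
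\[
\Si(x,\delta_1R)\subset\Si(x,2s)\subset\iB(x,\tfrac R3)\subset B_\Si(x,\tfrac R2),
\]
which is item~2. \qed

\section{An application to complete surfaces.}

Lemma~\ref{enclose} controls every sheet that an intrinsic ball has in a Euclidean ball, and not only the sheet through the center. This leads quickly to the following known result, due to Colding and Minicozzi~\cite{cm35} for $H=0$ and to Meeks and Tinaglia~\cite{mt15} for $H>0$.

\begin{corollary}
A complete, noncompact, simply connected $H$-surface $\Si$ without boundary is minimal and properly embedded.
\end{corollary}

\begin{proof}
We may assume that $|A_\Si|(p)>0$ at some point $p$. Fix $r\geq K/|A_\Si|(p)$. Given $R\geq3KLr$, choose a compact subdisk containing $\iB(p,2R)$ in its interior. For this subdisk, \eqref{rho} gives $\rho\geq3Kr$ on $X=\iB(p,R)$. By Lemma~\ref{enclose}, rescaled, $H<\frac1{3r}$ and among any three points of $X\cap\oB(p,r)$ two are at intrinsic distance less than $3r$. As $R$ is arbitrary, the same holds for $\Si\cap\oB(p,r)$. This set is therefore intrinsically bounded, and hence compact. Now let $r\to\infty$.
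\end{proof}

\end{document}
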